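\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\T{{\mathbb T}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\cL{{\mathcal L}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\eps{\varepsilon}

\begin{document}

\title[The converse of the Gearhart--Pr\"uss theorem]{Shifts over periodic groups and the converse of the Gearhart--Pr\"uss theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We describe a way of building, on a function space given in advance, $C_0$-groups which grow exponentially although the generator satisfies $\|R(\lambda,A)\|\le C/|\Re\lambda|$. We prove that a) such a group exists on every separable rearrangement invariant space on $[0,1]$ other than $L^2$; b) there is a reflexive, non-Hilbertian space with an unconditional basis on which the Gearhart--Pr\"uss stability theorem holds for all $C_0$-semigroups. Hence the Gearhart--Pr\"uss theorem characterizes Hilbert space among separable rearrangement invariant spaces on $[0,1]$, but not among reflexive Banach lattices.
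\end{abstract}

\maketitle

\section{Introduction}

Deciding from the resolvent of the generator whether a $C_0$-semigroup is exponentially stable is a classical task in the theory of evolution equations; we refer to \cite[Chapter 5]{ABHN}, \cite[Chapter V]{EN} and the survey \cite{Roz}. For a $C_0$-semigroup $(T(t))_{t\ge0}$ on a complex Banach space $X$, with generator $A$, one compares the growth bound $\omega_0(T):=\lim_{t\to\infty}t^{-1}\log\|T(t)\|$ with the abscissa
$$
s_0(A):=\inf\{\omega\in\R: R(\lambda,A)\text{ exists and is uniformly bounded for }\Re\lambda>\omega\}.
$$
One always has $s_0(A)\le\omega_0(T)$. The Gearhart--Pr\"uss theorem \cite{Ge}, \cite{He}, \cite{Hu}, \cite{Pr} says that if $X$ is a Hilbert space, then
\begin{equation}\label{gp}
s_0(A)=\omega_0(T)\quad\text{for every $C_0$-semigroup on }X.
\end{equation}
This article is about the converse problem: does \eqref{gp} force $X$ to be isomorphic to a Hilbert space?

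The usual proof of \eqref{gp} rests on Plancherel's theorem, which by Kwapie\'n \cite{Kw} is available only in Hilbertian spaces. On other spaces one asks instead that the resolvent be a Fourier multiplier \cite{LS}. This does not answer the question, since a given space may have few operators. In fact, \eqref{gp} holds on $L^\infty$, where all generators are bounded \cite{Lo}, and on hereditarily indecomposable spaces \cite{RR}. The problem therefore has to be posed within a class of spaces. The situation is the same for maximal regularity, where Kalton and Lancien \cite{KL} obtained a characterization of Hilbert space among the spaces with an unconditional basis.

The failure of \eqref{gp} is known from examples on particular spaces; see \cite{GVW}, \cite{Ar}, \cite{MS}, \cite{WW}. Closest to our setting is Arendt's dilation semigroup on $L^p\cap L^q(1,\infty)$, $p\ne q$ (\cite{Ar}, \cite[Example 5.1.11]{ABHN}). Since $L^2\cap L^q(1,\infty)$ is isomorphic to $L^q[0,1]$ for $2<q<\infty$ \cite{JMST}, this example and its adjoint show that \eqref{gp} fails on $L^p$ for $1<p<\infty$, $p\neq2$. Eisner and Zwart \cite{EZ} showed that on a suitable Banach space even the Kreiss condition $\|R(\lambda,A)\|\le C/\Re\lambda$ is compatible with exponential growth. In Arendt's example the gap $\omega_0(T)-s_0(A)$ equals $|1/p-1/q|$, and differences of exponents also govern the positive results for smooth orbits in \cite{WW}, \cite{RV}. Such exponents do not distinguish $L^2$ from a space like $L^2\log\log L$. To our knowledge, the converse problem has been open even for Orlicz spaces.

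We solve it for all separable rearrangement invariant spaces $X$ on $[0,1]$, with no assumption on type, cotype or Boyd indices. If $X\ne L^2$, then there is a $C_0$-group on $X$ such that
\begin{equation}\label{kreiss}
\|R(\lambda,A)\|\le\frac{C}{|\Re\lambda|}\quad(\Re\lambda\ne0),\qquad
e^{|t|}\le\|T(t)\|\le Ce^{|t|}\quad(t\in\R);
\end{equation}
see Theorem \ref{char}. On the other hand, the analogue of the Kalton--Lancien theorem is false: \eqref{gp} holds on Gowers' space with an unconditional basis (Theorem \ref{gowers}).

Our generators are bounded perturbations of the generator of a periodic group. The main part of the perturbation is a shift which commutes with the group, has spectral radius $1$, and is quasinilpotent on each eigenspace of the group. This is an operator-valued form of the Wiener--Pitt phenomenon for measures and multipliers \cite{WP}, \cite{Za}. We obtain the shift from sums of independent random variables, which have been used to produce complemented subspaces since Rosenthal \cite{Ros} and \cite{JMST}. The difficulty is that infinitely many such operators have to be added, while a block diagonal operator on $X$ with uniformly bounded blocks need not be bounded. We arrange that each block is controlled in distribution, up to an error of small norm. Distribution functions add over disjoint supports, and the errors can be made summable.

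The article has four further sections. The second one collects what we need about rearrangement invariant spaces. In the third we introduce shift systems and show that each of them yields a group satisfying \eqref{kreiss}. The fourth section contains the main construction. In the fifth we deduce the characterization of $L^2$ and treat Gowers' space.

\section{Rearrangement invariant spaces}

All spaces are complex, and $f^*$ denotes the decreasing rearrangement of $|f|$. A {\em rearrangement invariant} (r.i.) space is a Banach space $X$ of measurable functions on $[0,1]$ such that $L^\infty\subset X\subset L^1$, $\|1\|_X=1$, and such that $g\in X$ and $f^*\le g^*$ imply $f\in X$ and $\|f\|_X\le\|g\|_X$. Every standard nonatomic probability space $(\Omega,\PP)$ is isomorphic to $[0,1]$, so we may and will realize $X$ isometrically on any such $\Omega$. We put $\T:=\R/\Z$. For $s>0$, the dilation $D_s$ is given by $D_sf(u):=f(u/s)$ if $u\le\min\{1,s\}$, and $D_sf(u):=0$ otherwise.

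The following facts are classical. For (a) and (b) see \cite[Chapter II, \S4]{KPS} or \cite[Section 2.a]{LT2}. Part (c) combines \cite[Theorem 2.4.15 and Proposition 2.3.11]{MN} with Sobczyk's theorem.

\begin{proposition}\label{facts}
Let $X$ be a separable r.i.\ space.
\begin{itemize}
\item[(a)] The norm of $X$ is order continuous, $L^\infty$ is dense in $X$, and $\|f\|_1\le\|f\|_X\le\|f\|_\infty$. With the pairing $\int fg$, the dual $X^*$ is an r.i.\ space.
\item[(b)] A linear operator which is contractive on $L^1$ and on $L^\infty$ is contractive on $X$. In particular, $\|D_s\|_{\cL(X)}\le\max\{1,s\}$.
\item[(c)] Every separable nonreflexive Banach lattice has a complemented subspace isomorphic to $c_0$ or to $\ell^1$.
\end{itemize}
\end{proposition}

By (a), a measure preserving flow which is strongly continuous on $L^1$ induces a $C_0$-group of isometries on $X$.

\begin{definition}
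A separable r.i.\ space $X$ has {\em finite upper (Boyd) index} if $\|D_s\|_{\cL(X)}<1$ for some $s\in(0,1)$.
\end{definition}

In this case, submultiplicativity yields $C$, $q<\infty$ such that
\begin{equation}\label{boyd}
\|D_s\|_{\cL(X)}\le Cs^{1/q}\quad\text{for every }s\in(0,1].
\end{equation}
In the opposite case $\|D_s\|_{\cL(X)}=1$ for every $s\in(0,1]$.

\begin{lemma}\label{tail}
Assume \eqref{boyd} and let $k>q$. There exists $C'$ with the following property. If $f$ is measurable, $g,\eta\in X$, $\eta\ge0$, and
$$
\PP(|f|>y)\le\PP(|g|>y)+\EE\min\{1,(\eta/y)^k\}\quad\text{for every }y>0,
$$
then $f\in X$ and $\|f\|_X\le2\|g\|_X+C'\|\eta\|_X$.
\end{lemma}

\begin{proof}
Put $\tilde\eta(u,v):=\eta(u)v^{-1/k}$ on $[0,1]^2$. The expectation above equals $\PP(\tilde\eta>y)$, and therefore $f^*\le D_2g^*+D_2\tilde\eta^*$. Splitting according to $2^{-m}<v\le2^{-m+1}$, we obtain
$$
\|\tilde\eta\|_X\le\sum_{m\ge1}2^{m/k}\|D_{2^{-m}}\eta\|_X\le C\|\eta\|_X\sum_{m\ge1}2^{m/k-m/q}.
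$$
The series converges, and $\|D_2\|_{\cL(X)}\le2$.
\end{proof}

\section{Shift systems and exponential growth}

We call a $C_0$-group an {\em exponential Kreiss group} if $\sigma(A)\subset i\R$ and \eqref{kreiss} holds for some $C$. For such a group $s_0(A)\le0$ and $\omega_0(T)=1$, so that \eqref{gp} fails.

\begin{lemma}\label{permanence}
Assume that a Banach space $Y$ carries an exponential Kreiss group. Then so does
\begin{itemize}
\item[(a)] every Banach space with a complemented subspace isomorphic to $Y$, and
\item[(b)] the dual $Y^*$, provided it is separable.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), transport the group and extend it by the identity on a complement. The lower bound in \eqref{kreiss} survives because $e^{|t|}$ is the spectral radius of $T(t)$. For (b), take the adjoint group. Its orbits are weak$^*$ continuous, hence strongly measurable by separability, and hence continuous by \cite[Theorem 10.2.3]{HP}.
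\end{proof}

If $(U(t))_{t\in\R}$ is a $C_0$-group of isometries with $U(1)=I$, then
$$
P_n:=\int_0^1e^{-2\pi int}U(t)\;dt,\quad n\in\Z\quad\text{(strong integral)},
$$
are contractive projections, $U(t)P_n=e^{2\pi int}P_n$, and by Fej\'er's theorem the ranges of the $P_n$ span a core for the generator.

\begin{definition}
A {\em shift system} on a Banach space $Y$ consists of such a group $U$, of projections $E_j$ $(j\ge1)$ and of an operator $B\in\cL(Y)$, where $E_j$ and $B$ commute with $U$ and the following conditions hold.
\begin{itemize}
\item[(S1)] $E_jE_l=0$ for $j\ne l$, $\sum_jE_j=I$ strongly, and $\|\sum_j\theta_jE_j\|\le\sup_j|\theta_j|$ for every bounded scalar sequence $(\theta_j)$.
\item[(S2)] $B$ is power bounded and maps $E_jY$ into $E_{j+1}Y$ for every $j$.
\item[(S3)] $\|BE_jP_n\|\le4^{-j-2}$ for every $j\ge1$ and every $n\in\Z$.
\item[(S4)] $\inf_{k\ge1}\limsup_{j\to\infty}\|B^kE_j\|>0$.
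\end{itemize}
\end{definition}

On a Hilbert space (S3) and (S4) exclude each other, since there $\|BE_j\|=\sup_n\|BE_jP_n\|$.

\begin{proposition}\label{group}
A Banach space with a shift system carries an exponential Kreiss group.
\end{proposition}

\begin{proof}
Let $A_0$ be the generator of $U$, let $M:=\sup_{k\ge0}\|B^k\|$, and put
$$
\Delta:=\sum_j2^{-j}E_j,\qquad G:=i\Delta+B,\qquad T(t):=U(t)e^{tG}.
$$
Then $T$ is a $C_0$-group with generator $A=A_0+G$, and $\|T(t)\|=\|e^{tG}\|$.

We first determine the growth of $T$. Since $E_{j+1}B=BE_j$ and $E_1B=0$, each product $e^{is_0\Delta}Be^{is_1\Delta}\cdots Be^{is_k\Delta}$ with real $s_l$ has the form $B^k\sum_j\theta_jE_j$ with $|\theta_j|=1$. The Dyson--Phillips series therefore gives $\|e^{tG}\|\le Me^{|t|}$. Next, let $Y_m$ be the range of $\sum_{j\ge m}E_j$, which is invariant under $B$ and $\Delta$. By (S2) and (S4), $B|_{Y_m}$ has spectral radius $1$. If $|\zeta|=1$, then $B|_{Y_m}$ is similar to $\zeta B|_{Y_m}$ by means of $\sum_j\zeta^jE_j$. Hence $\pm1\in\sigma(B|_{Y_m})$ and $\|e^{tB}|_{Y_m}\|\ge e^{|t|}$. Since $\|\Delta|_{Y_m}\|\to0$ as $m\to\infty$, we conclude that $\|e^{tG}\|\ge e^{|t|}$.

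We now estimate the resolvent of $G$ on $P_nY$. Let $\Re z\ne0$ and $R_0:=(z-i\Delta)^{-1}$, so that $\|R_0\|\le1/|\Re z|$. For $j,k\ge1$,
$$
R_0(BR_0)^kE_jP_n=\prod_{l=j}^{j+k}(z-i2^{-l})^{-1}\,B^kE_jP_n,
\qquad\|B^kE_jP_n\|\le\prod_{l=j}^{j+k-1}4^{-l-2}.
$$
The discs with centers $i2^{-l}$ and radii $2^{-l-2}$ are disjoint. Thus $|z-i2^{-l}|^{-1}\le2^{l+2}$ for all $l$ with at most one exception, and every such factor is at most $1/|\Re z|$. It follows that
$$
\|R_0(BR_0)^kE_jP_n\|\le\frac1{|\Re z|}\prod_{l=j}^{j+k-1}2^{l+3}\,4^{-l-2}\le\frac{2^{-(j+1)k}}{|\Re z|}.
$$
As $\sum_{j,k\ge1}2^{-(j+1)k}\le1$, the series $\sum_{k\ge0}R_0(BR_0)^k$ converges in $\cL(P_nY)$, and
\begin{equation}\label{onefreq}
\|(z-G|_{P_nY})^{-1}\|\le\frac2{|\Re z|}\quad\text{for every }n\in\Z.
\end{equation}

Finally, let $\Re\lambda\ne0$ and $L\ge2$. The set $F:=\{n\in\Z:|\Im\lambda-2\pi n|\le L\}$ has at most $L$ elements. Put $P:=\sum_{n\in F}P_n$ and
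$$
K:=\int_0^1\varphi(t)U(t)\;dt,\quad\text{where }\varphi(t):=\sum_{n\notin F}\frac{e^{-2\pi int}}{\lambda-2\pi in}\in L^2(0,1).
$$
The identities $(\lambda-A_0)K=K(\lambda-A_0)=I-P$ hold on the range of each $P_n$. Since these ranges span a core, $K$ is the inverse of $\lambda-A_0$ on $\ker P$. Moreover, $\|K\|^2\le\|\varphi\|_2^2\le2L^{-2}+L^{-1}$. We fix $L$, independently of $\lambda$, such that $2\|K\|(1+\|G\|)\le1$. Then $\lambda-A$ is invertible on $\ker P$, with inverse of norm at most $1$. On $P_nY$ we use \eqref{onefreq} with $z=\lambda-2\pi in$. Altogether, $\lambda\in\rho(A)$ and
$$
\|R(\lambda,A)\|\le\frac{2L}{|\Re\lambda|}+1+L.
$$
This is the required estimate if $|\Re\lambda|\le2$. If $|\Re\lambda|>2$, then the growth bound of $T$ gives $\|R(\lambda,A)\|\le M/(|\Re\lambda|-1)\le2M/|\Re\lambda|$.
\end{proof}

On spaces which are far from Hilbert space, convolutions suffice to produce shift systems.

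\begin{lemma}\label{extreme}
There is a shift system on
\begin{itemize}
\item[(a)] a Banach space isomorphic to $c_0$, and on
\item[(b)] every separable r.i.\ space $X$ which does not have finite upper index.
\end{itemize}
\end{lemma}

\begin{proof}
Choose distinct primes $p_j\ge16^{j+2}$ and consider the measures
$$
\nu_j:=\frac1{p_j}\sum_{l=0}^{p_j-1}e^{2\pi il^2/p_j}\,\delta_{l/p_j}
$$
on $\T$. They have norm $1$, and their Fourier coefficients are normalized Gauss sums, of modulus $p_j^{-1/2}\le4^{-j-2}$. Given $j,k\ge1$, put $\nu:=\nu_j*\dots*\nu_{j+k-1}$ and $N:=p_j\cdots p_{j+k-1}$. By the Chinese remainder theorem, $\nu$ has a mass of modulus $1/N$ at each point $l/N$. Let $\theta:=N\overline{\nu(\{l/N\})}$ on $[-l/N,(1-l)/N)$. Then
\begin{equation}\label{focus}
|\theta|=1\text{ on }\T\quad\text{and}\quad\nu*\theta=1\text{ on }[0,1/N).
\end{equation}

(a) Let $H$ be the completion of the Lipschitz functions on $\T$ for the norm
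$$
\|f\|_H:=\max\Big\{\|f\|_\infty,\ \sup_{t\ne t'}\frac{|f(t)-f(t')|}{{\rm dist}\,(t,t')^{1/2}}\Big\}.
$$
By Ciesielski's theorem \cite{Ci}, this little H\"older space is isomorphic to $c_0$, and so is $Y:=c_0(H)$. Let $U$ act by translation in each coordinate, let $E_j$ be the coordinate projections, and put $B(f_1,f_2,\dots):=(0,\nu_1*f_1,\nu_2*f_2,\dots)$. Conditions (S1)--(S3) are immediate. Let $\psi(t):={\rm dist}\,(Nt,\Z)$. The function $f:=\theta\psi$ is $N$-Lipschitz and bounded by $1/2$, so that $\|f\|_H\le\sqrt N$. By \eqref{focus}, $\nu*f=(\nu*\theta)\psi$ takes the values $0$ and $1/2$ at the points $0$ and $1/(2N)$. Hence $\|B^kE_j\|\ge1/\sqrt2$.

(b) Realize $X$ on $[0,1]\times\T$, and let $U$ act by translation in the second variable. Divide $[0,1)$ into intervals $I_j$ with $|I_j|=2^{-2m-1}$ for $2^m\le j<2^{m+1}$, $m\ge0$, and let $E_j$ be the restriction to $I_j\times\T$. If $|I_{j+1}|=|I_j|$, let $B$ move a function from $I_j\times\T$ to $I_{j+1}\times\T$ and convolve it with $\nu_j$ in the second variable. Otherwise let $BE_j=0$. By Proposition \ref{facts} (b), $B$ is a contraction, and (S1)--(S3) hold.

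Let $j=2^m>k$ and $\delta:=|I_j|$. By assumption there is $f$ with $\|f\|_X=1$ and $\|D_{\delta/N}f\|_X\ge1/2$. Let $g$ be the translate of $D_\delta f$ which is supported in $I_j$. Then $\|g\otimes\theta\|_X\le1$, while \eqref{focus} gives $(B^k(g\otimes\theta))^*\ge(D_{\delta/N}f)^*$. Hence $\|B^kE_j\|\ge1/2$.
\end{proof}

\section{Construction of shift systems}

If $X$ is an interpolation space between two reflexive $L^p$ spaces, then a measure of norm $1$ with small Fourier coefficients acts on $X$ with small norm. The preceding argument is then of no use. The following theorem, which is our main result, covers this case.

\begin{theorem}\label{main}
Let $X$ be a separable, reflexive r.i.\ space such that both $X$ and $X^*$ have finite upper index. If $X\not\subset L^2$, then there is a shift system on $X$.
\end{theorem}

The proof occupies the whole section. We work on the probability space
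$$
\Omega:=[0,1]\times\T^\N\times\{-1,1\}^\N
$$
with the product of the uniform measures, and we write its points as $(u,(t_i),(r_i))$. The group $U$ is induced by the flow which replaces every $t_i$ by $t_i+s$.

By a {\em weight} we mean a bounded measurable function $w\ge0$ on $[0,1]$ such that $w^2$ is integer-valued and $\int w^2=1$. Given disjointly supported weights $w_j$, we put $\Lambda_j:=\|w_j\|_\infty^2$ and define $J_j:L^1(\T)\to L^1(\Omega)$ and $Q_j:L^1(\Omega)\to L^1(\T)$ by
$$
J_ja:=\sum_{i=1}^{w_j(u)^2}r_i\,a(t_i),\qquad
(Q_jx)(t):=\sum_{i=1}^{\Lambda_j}\EE\big(x\,r_i\,1_{\{w_j^2\ge i\}}\,\big|\,t_i=t\big).
$$
Both operators intertwine $U$ with the translations on $\T$. For $x\in L^1(\Omega)$, $a\in L^1(\T)$ and $g\in L^\infty(\T)$ we have
\begin{equation}\label{JQ}
\int_\T(Q_jx)\,g=\int_\Omega x\,J_jg,\qquad\|Q_jx\|_1\le\Lambda_j\|x\|_1,\qquad Q_lJ_ja=\delta_{lj}\,a.
\end{equation}
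The last identity follows from the orthogonality of the $r_i$ and from $\int w_j^2=1$.

\begin{remark}
The shift will be $B=\sum_jJ_{j+1}Q_j$. If $a$ has very small support, then the summands of $J_ja$ hardly overlap, so $|J_ja|$ has nearly the distribution of $|a|$, whatever the weight. This will give (S4). If $a$ is a character, then $J_ja$ has the size of $w_j$, which can be small in $X$ because $X\not\subset L^2$. This will give (S3). Most of the work goes into (S2).
\end{remark}

For $a\in L^1$ and $h\ge0$ we use the $K$-functional
$$
N_h(a):=\inf\{\|a'\|_2+h\|a''\|_1:a=a'+a''\}.
$$
It depends only on $a^*$. As a function of $h$, $N_h(a)$ is nondecreasing and $N_h(a)/h$ is nonincreasing. Moreover, $N_h(a)\le h\|a\|_1$, and $N_h(1)=\min\{1,h\}$. If $w\ge0$ is a function, then $wN_w(a)$ denotes the function $u\mapsto w(u)N_{w(u)}(a)$.

The next lemma is a version of the Fuk--Nagaev inequality \cite{FN}. We include the short argument.

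\begin{lemma}\label{fuk}
Let $h^2$ and $k$ be positive integers, $a\in L^1(\T)$, $S:=\sum_{i=1}^{h^2}r_ia(t_i)$ and $\eta:=hN_h(a)$. Then, with $C_0:=4e^{12}$,
$$
\PP(|S|>2ky)\le h^2\,|\{|a|>y\}|+\min\{1,(C_0\eta/y)^k\}\quad\text{for every }y>0.
$$
\end{lemma}

\begin{proof}
We may assume that $y>\eta>0$. Put $a_y:=a1_{\{|a|\le y\}}$. Outside an event of probability at most $h^2|\{|a|>y\}|$, the sum $S$ does not change when $a$ is replaced by $a_y$. Write $a=a'+a''$ with $\|a'\|_2+h\|a''\|_1\le2N_h(a)$. From $|a_y|\le|a'|+\min\{|a''|,y\}$ we get $|a_y|^2\le2|a'|^2+2y|a''|$, and so
$$
h^2\|a_y\|_2^2\le8\eta^2+4y\eta\le12y\eta.
$$
Let $b$ be one of the four functions $\pm\Re a_y$, $\pm\Im a_y$, let $S':=\sum_{i\le h^2}r_ib(t_i)$, and let $\theta:=\log(y/\eta)$. Since $\cosh(\theta z)\le1+z^2e^\theta$ for $z\in[-1,1]$,
$$
\EE\,e^{\theta S'/y}\le\exp\big(e^\theta h^2\|a_y\|_2^2/y^2\big)\le e^{12}.
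$$
Hence $\PP(S'>ky)\le e^{12}(\eta/y)^k$, and we add these four estimates.
\end{proof}

We regard a finitely nonzero sequence ${\bf a}=(a_j)\subset L^1(\T)$ as a function on $\N\times\T$, where each copy of $\T$ has measure $1$. For an r.i.\ space $Y$ we put
$$
[{\bf a}]_Y:=\|{\bf a}^*1_{[0,1]}\|_Y.
$$
Note that $\|a_j\|_Y\le[{\bf a}]_Y$, and that $[{\bf a}]_Y$ does not change if the sequence is shifted to the right. The following estimate is of Rosenthal--Johnson--Schechtman type; compare \cite{Ros}, \cite{JS}, \cite{AS}.

\begin{lemma}\label{rosenthal}
Let $Y$ be a separable r.i.\ space with finite upper index. There exists $C\ge1$, depending only on $Y$, such that for all disjointly supported weights $w_j$ the following hold.
\begin{itemize}
\item[(a)] For every finitely nonzero sequence ${\bf a}=(a_j)$ with ${\bf a}^*1_{[0,1]}\in Y$,
$$
\Big\|\sum_jJ_ja_j\Big\|_Y\le C\,[{\bf a}]_Y+C\sum_j\|w_jN_{w_j}(a_j)\|_Y.
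$$
\item[(b)] For every $b\in L^\infty(\T)$ and every $j$, $\|J_jb\|_Y\le C\,\|b\|_\infty\|w_j\|_Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix an integer $k>q$, with $q$ as in \eqref{boyd}, and let $\eta:=\sum_jw_jN_{w_j}(a_j)$. We apply Lemma \ref{fuk} for fixed $u$ and then integrate over $u$. Since $\int w_j^2=1$, this yields
$$
\PP\Big(\Big|\sum_jJ_ja_j\Big|>2ky\Big)\le\sum_j|\{|a_j|>y\}|+\EE\min\{1,(C_0\eta/y)^k\}.
$$
The left-hand side is at most $1$. So the first sum on the right may be replaced by its minimum with $1$, which is the distribution function of ${\bf a}^*1_{[0,1]}$. Now (a) follows from Lemma \ref{tail}.

The inequalities of Khintchine and Chebyshev, again applied for fixed $u$, give
$$
\PP(|J_jb|>y)\le\EE\min\{1,(C_k\|b\|_\infty w_j/y)^k\}
$$
with $C_k$ depending only on $k$. Lemma \ref{tail} yields (b).
\end{proof}

The key step is to find weights for which the second term in (a) is small.

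\begin{proposition}\label{weights}
Let $X$ be a separable, reflexive r.i.\ space with $X\not\subset L^2$. For every $\eps>0$ there exists a weight $w$ such that
\begin{equation}\label{small}
\|wN_w(a)\|_X\le\eps\|a\|_X\quad\text{for every }a\in X.
\end{equation}
In particular, $|\{w\ne0\}|\le\|w\|_X\le\eps$.
\end{proposition}

For its proof we need a lemma on the function
$$
\kappa(h):=\sup\{N_h(a):\|a\|_X\le1\},\quad h\ge0.
$$
Clearly $\min\{1,h\}\le\kappa(h)\le h$, the function $\kappa$ is nondecreasing, and $\kappa(h)/h$ is nonincreasing. In particular, $h\mapsto h\kappa(h)$ is a homeomorphism of $[0,\infty)$.

\begin{lemma}\label{kappa}
Let $X$ be as in Proposition \ref{weights}.
\begin{itemize}
\item[(a)] $\kappa(h)\to\infty$ and $\kappa(h)/h\to0$ as $h\to\infty$.
\item[(b)] If $\kappa(h)\ge8$, then there is a function $v$, supported in an interval of length $18/\kappa(h)^2$, such that $0\le v\le h$, $\int v^2\ge1/2$ and $\|v\|_X\le3/\kappa(h)$.
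\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\kappa$ were bounded, every $a\in X$ would be the $L^1$ limit of a bounded sequence in $L^2$, and hence belong to $L^2$. Next, the unit ball of $X$ is weakly compact in $L^1$ and thus uniformly integrable. Since $N_h(a)\le m+h\int_{\{|a|>m\}}|a|$ for every $m>0$, we obtain $\kappa(h)/h\to0$.

(b) Choose $a=a^*$ with $\|a\|_X\le1$ and $N_h(a)\ge\kappa(h)/2$. Let $\tau:=h^{-2}$, and let $\tilde a$ be obtained from $a$ by replacing it on $[0,\tau]$ by its mean over this interval. Then $\tilde a$ is nonincreasing, $\|\tilde a\|_X\le1$ and $\|\tilde a\|_\infty\le h\|\tilde a\|_2$. Furthermore,
$$
N_h(a)\le\|a1_{(\tau,1]}\|_2+h\|a1_{[0,\tau]}\|_1=\|\tilde a1_{(\tau,1]}\|_2+\|\tilde a1_{[0,\tau]}\|_2\le\sqrt2\,\|\tilde a\|_2.
$$
So $v_0:=\tilde a/\|\tilde a\|_2$ satisfies $v_0\le h$, $\int v_0^2=1$ and $\|v_0\|_1\le\|v_0\|_X\le3/\kappa(h)$. With $\delta:=18/\kappa(h)^2$ we have
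$$
\int_\delta^1v_0^2\le v_0(\delta)\|v_0\|_1\le\|v_0\|_1^2/\delta\le1/2,
$$
and we take $v:=v_01_{[0,\delta]}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weights}]
The last assertion follows from \eqref{small} with $a=1$, since a weight is at least $1$ wherever it is nonzero.

It suffices to find a measurable $w:[0,1]\to[0,\infty)$ which satisfies \eqref{small} and $2<\int w^2\le\infty$. Indeed, then $\int\lfloor w^2\rfloor>1$, so $\min\{\lfloor w^2\rfloor,m\}^{1/2}1_{[0,\tau]}$ is a weight for suitable $m\in\N$ and $\tau$, and \eqref{small} persists when $w$ is decreased.

For $a\in X$ define the function $s_a\ge0$ by $s_a\,\kappa(s_a)=|a|$. Suppose first that $\int s_{a_0}^2>2$ for some $a_0$ with $\|a_0\|_X\le\eps$. Then $w:=s_{a_0}$ is as required, because $wN_w(a)\le w\,\kappa(w)\|a\|_X=|a_0|\,\|a\|_X$.

We may therefore assume that
\begin{equation}\label{orlicz}
\int s_a^2\le2\quad\text{whenever }\|a\|_X\le\eps.
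\end{equation}
By Lemma \ref{kappa} (a), there are $h_1<h_2<\dots$ such that
\begin{equation}\label{lacunary}
\kappa(h_1)\ge8,\qquad\kappa(h_{m+1})\ge8\,\kappa(h_m),\qquad\frac{\kappa(h_{m+1})}{h_{m+1}}\le\frac12\,\frac{\kappa(h_m)}{h_m}.
\end{equation}
Put $\beta_m(a):=N_{h_m}(a)/\kappa(h_m)$. We claim that
\begin{equation}\label{square}
\Big(\sum_m\beta_m(a)^2\Big)^{1/2}\le\frac6\eps\,\|a\|_X\quad\text{for every }a\in X.
\end{equation}
By homogeneity, let $\|a\|_X=\eps$, and write $s:=s_a$. Splitting $a$ into its parts on $\{s\le h_m\}$ and on $\{s>h_m\}$, we get $\beta_m(a)\le\beta_m'+\beta_m''$, where
$$
(\beta_m')^2=\int_{\{s\le h_m\}}s^2\,\frac{\kappa(s)^2}{\kappa(h_m)^2},\qquad
\beta_m''=\int_{\{s>h_m\}}s^2\,\frac{\kappa(s)/s}{\kappa(h_m)/h_m}.
$$
Both quotients are at most $1$ on the respective domains of integration. By \eqref{lacunary}, at each point their sums over the relevant $m$ are at most $2$. Thus \eqref{orlicz} gives $\sum_m(\beta_m')^2\le4$ and $\sum_m\beta_m''\le4$, which proves \eqref{square}.

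Let $v_m$ be the function given by Lemma \ref{kappa} (b) for $h=h_m$. Since $\sum_m18/64^m<1$, we may translate the $v_m$ so that their supports are disjoint. The functions $f_m:=\kappa(h_m)v_m$ satisfy $\|f_m\|_X\le3$, and the measures of their supports tend to $0$. As $X^*$ is separable, its norm is order continuous, and hence $f_m\to0$ weakly. Let $\delta>0$. By Mazur's theorem there is a finite convex combination with $\|\sum_m\theta_mf_m\|_X\le\delta$. We put
$$
w:=3\sum_m\sqrt{\theta_m}\,v_m.
$$
Then $\int w^2\ge9/2$. On the support of $v_m$ we have $w\le3h_m$ and thus $N_w(a)\le3N_{h_m}(a)$. Consequently,
$$
wN_w(a)\le9\sum_m\sqrt{\theta_m}\,\beta_m(a)f_m\le\frac92\sum_m\big(\delta^{-1/2}\theta_m+\delta^{1/2}\beta_m(a)^2\big)f_m.
$$
If $\|a\|_X=1$, then by \eqref{square} the right-hand side has norm at most $\frac92\,\delta^{1/2}(1+108\,\eps^{-2})$. For small $\delta$ this gives \eqref{small}.
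\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
Let $C\ge1$ be such that Lemma \ref{rosenthal} holds for $Y=X$ and for $Y=X^*$. Using Proposition \ref{weights}, we choose inductively weights $w_j$ satisfying \eqref{small} with $\eps=\eps_j$, where
$$
\eps_1:=\frac12,\qquad\eps_{j+1}:=\frac{4^{-j-2}}{C^2\max_{l\le j}\Lambda_l}.
$$
Then
\begin{equation}\label{epsj}
\|w_j\|_X\le\eps_j\le2^{-j}\quad\text{and}\quad C^2\Lambda_j\,\eps_{j+k}\le4^{-j-2}\quad\text{for all }j,k\ge1.
\end{equation}
Condition \eqref{small} depends only on the distribution of $w$, so we may assume that $w_j$ is supported in $I_j:=(2^{-j},2^{-j+1}]$. We realize $X$ on $\Omega$ and let $E_j$ be the multiplication by $1_{I_j}(u)$. These projections commute with $U$ and satisfy (S1). Moreover, $Q_j=Q_jE_j$ and $J_j=E_jJ_j$.

{\em Step 1: a decomposition.} Let $\|x\|_X\le1$, with $E_jx=0$ for all large $j$. We write $Q_jx=a_j+b_j$, where
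$$
a_j:=(Q_jx)\,1_{\{|Q_jx|>2C\Lambda_j\}},\quad\text{so that}\quad\|b_j\|_\infty\le2C\Lambda_j.
$$
We claim that
\begin{equation}\label{abound}
[{\bf a}]_X\le2C.
\end{equation}
Let ${\bf g}=(g_j)\subset L^\infty(\T)$ be finitely nonzero, and put $\Sigma:=\sum_j\int|a_jg_j|<\infty$. Define $\tilde g_j:=|g_j|\,\overline{a_j}/|a_j|$ where $a_j\ne0$, and $\tilde g_j:=0$ elsewhere. Then
$$
\|w_jN_{w_j}(\tilde g_j)\|_{X^*}\le\Lambda_j\|\tilde g_j\|_1\le\frac1{2C}\int|a_jg_j|.
$$
By \eqref{JQ} and Lemma \ref{rosenthal} (a) for $X^*$,
$$
\Sigma=\int_\Omega x\sum_jJ_j\tilde g_j\le C\,[{\bf g}]_{X^*}+\frac12\,\Sigma,
$$
that is, $\Sigma\le2C[{\bf g}]_{X^*}$. Now choose a set $W\subset\N\times\T$ of measure $1$, contained in finitely many copies of $\T$, on which $|{\bf a}|$ is equimeasurable with ${\bf a}^*1_{[0,1]}$. The bounded functions on $W$ are dense in $X^*$ realized on $W$. Hence $|{\bf a}|1_W$ defines a functional of norm at most $2C$ on this space, and reflexivity yields \eqref{abound}.

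{\em Step 2: condition} (S2). Let $x$ be as in Step 1 and $k\ge1$. By Lemma \ref{rosenthal} (a), \eqref{small} and \eqref{abound},
$$
\Big\|\sum_jJ_{j+k}a_j\Big\|_X\le C\,[{\bf a}]_X+C\sum_j\eps_{j+k}\|a_j\|_X\le4C^2.
$$
By Lemma \ref{rosenthal} (b) and \eqref{epsj},
$$
\sum_j\|J_{j+k}b_j\|_X\le\sum_j2C^2\Lambda_j\,\eps_{j+k}\le1.
$$
By density, $B_k:=\sum_jJ_{j+k}Q_j$ defines an operator on $X$ of norm at most $4C^2+1$. Put $B:=B_1$. It commutes with $U$ and maps $E_jX$ into $E_{j+1}X$, and $B^k=B_k$ by \eqref{JQ}.

{\em Step 3: condition} (S3). Let $\|x\|_X\le1$ and $\chi_n(t):=e^{2\pi int}$. Since $Q_j$ intertwines $U$ with the translations, $Q_jP_nx=\gamma\chi_n$, where $\gamma$ is the $n$th Fourier coefficient of $Q_jx$. By \eqref{JQ}, $|\gamma|\le\Lambda_j$. Thus, by Lemma \ref{rosenthal} (b) and \eqref{epsj},
$$
\|BE_jP_nx\|_X=|\gamma|\,\|J_{j+1}\chi_n\|_X\le C\Lambda_j\,\eps_{j+1}\le4^{-j-2}.
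$$

{\em Step 4: condition} (S4). Let $0<\delta<1$ and $a:=1_{[0,\delta)}$. Let $W_j\subset\Omega$ be the event that exactly one of the points $t_i$, $i\le w_j(u)^2$, lies in $[0,\delta)$. Then $|J_ja|=1$ on $W_j$, and
$$
\PP(W_j)=\rho_j\delta,\quad\text{where }\rho_j:=\int_0^1w_j^2\,(1-\delta)^{w_j^2-1}\in(0,1].
$$
The function
$$
x:=1_{W_j}J_ja=\sum_{i\le w_j^2}r_i\,a(t_i)\prod_{l\le w_j^2,\ l\ne i}(1-a(t_l))
$$
satisfies $\|x\|_X\le\|a\|_X$ and $Q_jx=\rho_ja$. Hence $B^kx=\rho_jJ_{j+k}a$. Since $\|D_{1/\rho}\|_{\cL(X)}\le1/\rho$ for $\rho\le1$, we obtain
$$
\|B^kx\|_X\ge\rho_j\|1_{W_{j+k}}\|_X\ge\rho_j\,\rho_{j+k}\|a\|_X.
$$
For fixed $j$ and $k$, both $\rho_j$ and $\rho_{j+k}$ tend to $1$ as $\delta\to0$. Therefore $\|B^kE_j\|\ge1$ for all $j,k\ge1$, and the proof is finished.
\end{proof}

\section{The converse of the Gearhart--Pr\"uss theorem}

We now return to the problem stated in the Introduction. For r.i.\ spaces the answer is positive.

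\begin{theorem}\label{char}
For a separable r.i.\ space $X$ on $[0,1]$ the following are equivalent:
\begin{itemize}
\item[(i)] $X=L^2$, with an equivalent norm,
\item[(ii)] $s_0(A)=\omega_0(T)$ for every $C_0$-semigroup on $X$,
\item[(iii)] no $C_0$-group on $X$ satisfies \eqref{kreiss}.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is the Gearhart--Pr\"uss theorem, and (ii)$\Rightarrow$(iii) is clear.

Assume (iii). By Lemma \ref{extreme} (a), Proposition \ref{group} and Lemma \ref{permanence}, both $c_0$ and $\ell^1$ carry exponential Kreiss groups, and $X$ has no complemented copy of either space. Hence $X$ is reflexive, by Proposition \ref{facts} (c). Then $X^*$ is a separable, reflexive r.i.\ space, and by Lemma \ref{permanence} (b) it satisfies (iii) as well. By Proposition \ref{group}, there is no shift system on $X$ and none on $X^*$. Lemma \ref{extreme} (b) shows that both spaces have finite upper index. Theorem \ref{main} then gives $X\subset L^2$ and $X^*\subset L^2$. These inclusions are continuous by the closed graph theorem, and the second one implies $L^2\subset X$ by duality. This is (i).
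\end{proof}

In applications the Gearhart--Pr\"uss theorem is mostly used for bounded semigroups. This weaker form already characterizes $L^2$.

\begin{corollary}
On every separable r.i.\ space $X\ne L^2$ on $[0,1]$ there is a bounded $C_0$-semigroup $(S(t))_{t\ge0}$ such that the resolvent of its generator exists and is uniformly bounded on $\{\Re\lambda\ge-1/2\}$, while $\|S(t)\|\ge1$ for every $t\ge0$.
\end{corollary}

\begin{proof}
Take $S(t):=e^{-t}T(t)$, with $T$ as in \eqref{kreiss}.
\end{proof}

\begin{remark}
These results apply to every separable Orlicz or Lorentz space on $[0,1]$ other than $L^2$, however slowly it deviates from $L^2$. Separability cannot be omitted, as $L^\infty$ shows \cite{Lo}.
\end{remark}

For Banach lattices the answer is negative, even in the presence of an unconditional basis. Gowers and Maurey \cite[Section 5]{GM} proved that the space of Gowers \cite{Go} has an unconditional basis with respect to which every bounded operator is the sum of a diagonal and a strictly singular operator. This property passes from a real space to its complexification.

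\begin{theorem}\label{gowers}
Let $X$ be an infinite-dimensional Banach space with an unconditional basis such that every operator in $\cL(X)$ is the sum of a diagonal and a strictly singular operator. Then:
\begin{itemize}
\item[(i)] $X$ is reflexive and not isomorphic to a Hilbert space, and
\item[(ii)] $s_0(A)=\omega_0(T)$ for every $C_0$-semigroup on $X$.
\end{itemize}
\end{theorem}

\begin{proof}
We use that the strictly singular operators form an ideal, and that adding one of them to a Fredholm operator gives a Fredholm operator of the same index \cite[Section 2.c]{LT1}.

By assumption, all commutators in $\cL(X)$ are strictly singular. So $X$ has no complemented subspace of the form $Y\oplus Y$ with $\dim Y=\infty$. Together with Proposition \ref{facts} (c), this proves (i).

After renorming, the basis $(e_n)$ is normalized and $1$-unconditional. Put $d_n(S):=\langle Se_n,e_n^*\rangle$. If $S$ is strictly singular, then $d_n(S)\to0$. Indeed, suppose that $|d_n(S)|\ge\delta>0$ for infinitely many $n$. Since $(e_n)$ and $(e_n^*)$ are weakly null, there is an infinite set $M$ of such indices with $\sum_{m,n\in M,\,m\ne n}|\langle Se_m,e_n^*\rangle|<\delta/2$. The compression of $S$ to the closed span of $(e_n)_{n\in M}$ is then invertible, which is impossible. It follows that
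\begin{equation}\label{mult}
d_n(S_1S_2)-d_n(S_1)\,d_n(S_2)\to0\quad\text{for all }S_1,S_2\in\cL(X).
\end{equation}

Suppose that (ii) fails. After rescaling, $s_0(A)<0=\omega_0(T)$, and there is $\zeta\in\sigma(T(1))$ with $|\zeta|=1$. Put $f_n(t):=d_n(T(t))$. We claim that $\zeta$ is a cluster point of $(f_n(1))$. Otherwise $\zeta-T(1)$ is a strictly singular perturbation of an invertible diagonal operator, and hence Fredholm of index $0$. Then $\zeta$ is an eigenvalue of $T(1)$, so that $A$ has an eigenvalue on $i\R$ by \cite[Theorem IV.3.7]{EN}. This contradicts $s_0(A)<0$.

From now on $n$ runs through a subsequence along which $f_n(1)\to\zeta$. Let $t\ge0$. By \eqref{mult}, $\limsup_n|f_n(t)|^m\le\|T(mt)\|$ for every $m\in\N$, whence $\limsup_n|f_n(t)|\le1$. For an integer $m>t$ we also have $f_n(t)f_n(m-t)\to\zeta^m$. Therefore $|f_n(t)|\to1$.

For $m\ge0$ define $g_{n,m}(t):=t^me^{-t}f_n(t)/m!$ for $t\ge0$, and $g_{n,m}(t):=0$ for $t<0$. Since $|f_n(t)|\le Ce^{t/2}$, it follows from \eqref{mult} and dominated convergence that $g_{n,m}*g_{n,0}-g_{n,m+1}\to0$ in $L^2(\R)$. Hence
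$$
\lim_n\|g_{n,m}*g_{n,0}\|_2^2=\int_0^\infty\frac{t^{2m+2}e^{-2t}}{((m+1)!)^2}\;dt=2^{-2m-3}\binom{2m+2}{m+1}\ge\frac1{4m+6}.
$$
On the other hand, the Fourier transform of $g_{n,m}$ is $\beta\mapsto d_n(R(1+i\beta,A)^{m+1})$. Fix $0<\delta<-s_0(A)$. By Cauchy's estimates on discs of radius $1+\delta$, this transform is bounded by $C'(1+\delta)^{-m}$, with $C'$ independent of $m$ and $n$. As $\|g_{n,0}\|_2^2\to1/2$, the scalar Plancherel theorem gives
$$
(4m+6)^{-1/2}\le C'(1+\delta)^{-m}\quad\text{for every }m\ge0,
$$
which is false for large $m$.
\end{proof}

By Theorem \ref{char} and Lemma \ref{permanence} (a), a separable r.i.\ space on $(0,\infty)$ which satisfies \eqref{gp} coincides with $L^2$ on every set of finite measure. Our weights live on sets of small measure, so they give no information at infinity, and we leave the following question open.

\begin{problem}
Does \eqref{gp} characterize Hilbert space among the separable r.i.\ spaces on $(0,\infty)$, or among the spaces with a symmetric basis?
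\end{problem}

\end{document}
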